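# Edge-Weighted Fully Online Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We study fully online matching with edge weights and free disposal. Every vertex arrives and departs online, and the algorithm may discard matched mass at any time.

We give a weighted Water-Filling algorithm that is $1/K\approx 0.4659$-competitive on general graphs, where $K$ is the positive root of $K-\ln(1+K)=1$. This ratio is optimal among algorithms that use an edge only once one of its endpoints reaches its deadline. It is therefore the exact optimum when edges may appear at any time while both endpoints are present.

Even if every edge is revealed as soon as both endpoints have arrived, no algorithm is $0.54$-competitive. Weights thus make the fully online model strictly harder, in contrast with the one-sided model.

For integral matchings, the optimal deterministic ratio is $1/4$, and randomization gives $0.3$. We do not resolve whether randomized integral algorithms can match fractional ones.

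## 1 Introduction

In the online bipartite matching problem of Karp, Vazirani and Vazirani [KVV90], one side of the graph is known and the other arrives one vertex at a time. The fractional version is solved by Water-Filling [KP00], which has the optimal competitive ratio $1-1/e$.

Weights cost nothing in this fractional one-sided model. The same ratio is attained with vertex weights [AGKM11] and with budgets [MSVV07]. It is also attained with arbitrary edge weights, provided that matched mass may later be discarded [FKM+09]. This last assumption is called *free disposal*, and without it no constant ratio is possible.

The fully online model [HKT+20] lets all vertices arrive and depart over time, and the graph need not be bipartite. Huang, Tang, Wu and Zhang [HTWZ26] studied its unweighted fractional version and proved two things:

- Water-Filling has ratio exactly $2-\sqrt2$. This is optimal among *inter-available-independent* algorithms, which ignore an edge until one of its endpoints reaches its deadline.
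- Using edges earlier gives $0.599$, and no algorithm exceeds $0.6132$.

In the motivating applications, such as ride-hailing, different matches have different values. This leads to our first question.

> *Does water-filling extend to edge weights in the fully online model, and what is its exact ratio?*

Throughout the paper, $K$ is the positive solution of
$$K-\ln(1+K)=1,\qquad\text{and}\qquad \Gamma=1/K .$$
Numerically, $K\approx2.1462$ and $\Gamma\approx0.4659$.

**Theorem 1.** *Weighted Water-Filling is $\Gamma$-competitive for edge-weighted fractional fully online matching with free disposal on general graphs. It is inter-available-independent, and no inter-available-independent algorithm has a larger ratio, even on bipartite graphs.*

The restriction in Theorem 1 is forced whenever compatibilities change while participants wait. Suppose an edge may appear at any moment when both endpoints are present. Then it may appear at the earlier deadline, so $\Gamma$ is the optimal ratio among all algorithms for that variant.

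The algorithm differs from its unweighted ancestor in one respect: a waiting vertex never lets its load exceed $1-1/K^2\approx0.783$. If a vertex were full of edges of weight $w$, a slightly heavier opportunity at its deadline would bring almost no net gain. The reserved capacity pays for such opportunities.

Our second question is what remains possible with indivisible matches.

**Theorem 2.** *The optimal ratio of deterministic integral algorithms is $1/4$. Moreover, any $\rho$-competitive randomized algorithm for one-sided edge-weighted matching with free disposal yields a $(\rho/2)$-competitive randomized integral algorithm for the fully online problem, given an upper bound on the number of vertices.*

With $\rho=0.6$ from Farhadi and Hajiaghayi [FH26], this gives the ratio $0.3$.

**Hardness Results.** The hardness in Theorem 1 hides edges until a deadline. A different construction shows that weights also hurt algorithms that see every edge on arrival.

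**Theorem 3.** *No algorithm for edge-weighted fractional fully online matching with free disposal is $0.54$-competitive, even on bipartite graphs.*

The weighted optimum therefore lies in $[0.4659,\,0.54]$, while the unweighted optimum is at least $0.599$ [HTWZ26].

Both constructions use a sequence of gadgets with growing weights. The vertices that survive one gadget become the departing vertices of a heavier one. By then they already carry valuable edges, which the algorithm must give up in order to use them fully.

**What is not achieved.** These results fall short of the question we regard as most important in this area: whether randomized integral algorithms can attain the fractional optimum. We do not settle it here, with or without weights. We also do not close the interval $[0.4659,\,0.54]$.

### 1.1 Further Related Work

Free disposal was introduced by Feldman et al. [FKM+09]. Our algorithm keeps one water level for each weight threshold. This device comes from Devanur et al. [DHK+16] and Fahrbach et al. [FHTZ22]. The new ingredients are the reserve and the rule used at a vertex's own deadline. For integral one-sided matching, the ratio has risen from $0.5086$ [FHTZ22] through $0.5368$ [BC21] and $0.556$ [HPYZ26] to $0.6$ [FH26].

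The closest weighted model with deadlines is that of Ashlagi et al. [ABD+19]. It forbids disposal and requires vertices to depart in their order of arrival. Our randomized reduction adapts their idea of keeping alternate edges along paths.

Disposal under edge arrivals is known as preemptive matching [McG05, Var11, ELSW13, AJX26]. Our deterministic algorithm and its matching bound follow the patterns of [McG05] and [Var11], respectively. When matches must be made on arrival, the optimal unweighted fractional ratio is about $0.526$ [WW15, Tan26].

Our hardness proofs analyze random instances through conditional expectations. Kesselheim et al. [KMPS26] develop this Bayesian viewpoint for algorithm design. The number $K+1\approx3.146$ also appears in work of Chan et al. [CHJ+17] on submodular maximization with free disposal. Related exponential price functions are used for matching with buyback [EFN23].

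## 2 Preliminaries

The input is a graph $G=(V,E)$ with weights $w_e>0$. Each vertex is *available* from its arrival until its deadline. Deadlines are distinct and are announced only when they occur. Adjacent vertices have overlapping windows, and an edge is revealed, with its weight, when its later endpoint arrives.

We write an edge as $(u,v)$ when $u$ departs before $v$. It is an *out-edge* of $u$ and an *in-edge* of $v$.

The algorithm maintains $x\in\mathbb R_{\ge0}^E$ with $\sum_{e\ni v}x_e\le1$ for every vertex $v$, including departed ones. It may increase $x_e$ while both endpoints of $e$ are available, and it may decrease $x_e$ at any time. Its value $\mathrm{ALG}$ is $\sum_e w_ex_e$ at the end. An integral algorithm keeps $x\in\{0,1\}^E$.

Inputs are fixed independently of the algorithm's random choices, and $\mathrm{OPT}$ is the maximum weight of a matching. We use the following pair of linear programs:

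$$
\begin{aligned}
\textsf{(Primal)}\quad&\max\ \sum_e w_ex_e&&\text{s.t. }\sum_{e\ni v}x_e\le1\ \ \forall v,\qquad x\ge0,\\
\textsf{(Dual)}\quad&\min\ \sum_v\alpha_v&&\text{s.t. }\alpha_u+\alpha_v\ge w_{uv}\ \ \forall (u,v),\qquad\alpha\ge0 .
\end{aligned}
$$

**Lemma 4.** *Suppose $\alpha\ge0$ satisfies $\sum_v\alpha_v\le\mathrm{ALG}$ and $\alpha_u+\alpha_v\ge\gamma w_{uv}$ for every edge, where $\gamma>0$. Then $\mathrm{ALG}$ is at least $\gamma$ times the optimum of (Primal).*

*Proof.* The vector $\alpha/\gamma$ is feasible for (Dual). Apply weak duality. ∎

The next lemma is our tool for hardness. Consider a random instance that is generated step by step. Let $\mathcal F_u$ consist of all random choices made before the deadline of $u$, together with the algorithm's coins. We require that the algorithm's decisions up to and including that deadline are determined by $\mathcal F_u$.

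**Lemma 5.** *Suppose each vertex $v$ has a random price $b_v\ge0$ that is determined by $\mathcal F_v$, and every edge $(u,v)$ satisfies*
$$\mathbb E\big[(w_{uv}-b_v)^+\,\big|\,\mathcal F_u\big]\le b_u. \tag{1}$$
*Then $\mathbb E[\mathrm{ALG}]\le\mathbb E\big[\sum_v b_v\big]$.*

*Proof.* Let $z_{uv}$ be the mass on $(u,v)$ just after the deadline of $u$, and let $x_{uv}$ be its final mass. The mass cannot grow after $u$ departs, so $x_{uv}\le z_{uv}$. Hence
$$w_{uv}x_{uv}\le (w_{uv}-b_v)^+z_{uv}+b_vx_{uv}.$$
Since $z_{uv}$ is determined by $\mathcal F_u$, condition (1) bounds the expectation of the first term by $\mathbb E[b_uz_{uv}]$. Summing over all edges gives
$$\mathbb E[\mathrm{ALG}]\le\mathbb E\sum_u b_u\Big(\sum_{(u,v)\in E}z_{uv}+\sum_{(t,u)\in E}x_{tu}\Big).$$
The in-edges of $u$ cannot gain mass after its deadline either. So the bracket is at most the load of $u$ just after its deadline, which is at most $1$. ∎

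## 3 Tight Analysis for the Weighted Water-Filling Algorithm

Define
$$Y=1-\frac1{K^2},\qquad \kappa=\frac{K+1}{K^2},$$
and, for $0\le y\le Y$,
$$g(y)=e^{(y-Y)/\kappa},\qquad G(y)=\int_0^y g(t)\,dt .$$

For a vertex $v$ and a threshold $\ell>0$, the *water level* $y_v(\ell)$ is the total mass on in-edges of $v$ of weight at least $\ell$. It is nonincreasing in $\ell$, and the algorithm keeps it at most $Y$. Every edge is an in-edge of exactly one vertex, so the current value of the matching is
$$\sum_v\int_0^\infty y_v(\ell)\,d\ell .$$

Suppose a departing vertex $u$ sends mass $z$ to a neighbor $v$, and $v$ keeps only its heaviest $Y$ units. The water levels of $v$ become
$$y_v^z(\ell)=\begin{cases}\min\{Y,\;y_v(\ell)+z\},&\ell\le w_{uv},\\ y_v(\ell),&\ell>w_{uv}.\end{cases}$$
The *offer* of $v$ after receiving $z$ is
$$o_v(z)=\int_0^{w_{uv}}\big(1-g(y_v^z(\ell))\big)\,d\ell .$$
It is nonnegative, continuous and nonincreasing in $z$.

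To send a total mass $Z\le1$, the vertex $u$ may retain at most $1-Z$ units on its in-edges. If it retains the heaviest ones, it loses weight
$$L_u(Z)=\int_0^\infty\big(y_u(\ell)-1+Z\big)^+d\ell .$$

> **Algorithm 1: Weighted Water-Filling.**
> When a vertex arrives, set its dual variable to $0$. At the deadline of $u$, let $N(u)$ be its set of available neighbors, and do the following.
>
> 1. Among all $z\in\mathbb R_{\ge0}^{N(u)}$ with $Z:=\sum_v z_v\le1$, choose one that maximizes
> $$\Psi(z)=\sum_{v\in N(u)}\int_0^{z_v}o_v(t)\,dt-L_u(Z).$$
> 2. Keep the heaviest $1-Z$ units on the in-edges of $u$, and discard the rest.
> 3. For each $v\in N(u)$, keep the heaviest $Y$ units among its current mass and $z_v$ new units on $(u,v)$.
> 4. Add $\Psi(z)$ to $\alpha_u$. For each $v\in N(u)$, set $\alpha_v=\int_0^\infty G(y_v(\ell))\,d\ell$ using the new water levels.

Discarding is done before new mass is added, so the matching is feasible at all times. An edge is first used at its earlier deadline, so the algorithm is inter-available-independent.

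Step 1 is a concave maximization with a water-filling interpretation. The vertex $u$ pours mass into the neighbors with the highest offer. It stops when it has sent one unit, or when that offer drops to the weight it would have to discard.

### 3.1 Lower Bound on the Competitive Ratio

The constants are chosen to satisfy two relations.

**Lemma 6.** *We have $g(Y)=1$, and for all $y\in[0,Y]$,*
$$G(y)+\kappa\,(1-g(y))=\Gamma, \tag{2}$$
$$G(y)+1-y\ge\kappa. \tag{3}$$

*Proof.* The value $g(Y)=1$ is immediate. Since $Y/\kappa=K-1=\ln(1+K)$, we have $g(0)=1/(K+1)$. Also $G(y)=\kappa(g(y)-g(0))$. So the left side of (2) equals $\kappa(1-g(0))=1/K$.

The left side of (3) has derivative $g(y)-1\le0$, so it is smallest at $y=Y$. By (2), its value there is $\Gamma+1/K^2=\kappa$. ∎

The next lemma bounds the gain of a vertex at its own deadline.

**Lemma 7.** *Let $z$ be the vector chosen at the deadline of $u$. Let $b=\max_{v\in N(u)}o_v(z_v)$, with $b=0$ if $N(u)$ is empty. Then*
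$$\Psi(z)\ge\int_0^b\big(1-y_u(\ell)\big)\,d\ell,$$
*where $y_u$ is taken just before the deadline.*

*Proof.* We derive three facts from the optimality of $z$.

(a) *If $z_v>0$, then $o_v(z_v)=b$.* Otherwise, moving a little mass from $v$ to a neighbor with offer $b$ would increase $\Psi$.

(b) *For $0<\ell<b$, we have $y_u(\ell)\ge1-Z$.* This is trivial if $Z=1$. Suppose $Z<1$ and $y_u(\ell_0)<1-Z$ for some $\ell_0<b$. Since $y_u$ is nonincreasing, the right derivative of $L_u$ at $Z$ is at most $\ell_0$. Sending a little more to a neighbor with offer $b$ would then increase $\Psi$.

(c) *For $\ell>b$, we have $y_u(\ell)\le1-Z$.* This is trivial if $Z=0$. Suppose $Z>0$ and $y_u(\ell_0)>1-Z$ for some $\ell_0>b$. Then the left derivative of $L_u$ at $Z$ is at least $\ell_0$. Reducing a positive $z_v$ would then increase $\Psi$.

By (a) and the monotonicity of the offers,
$$\sum_v\int_0^{z_v}o_v(t)\,dt\ge bZ .$$
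By (b) and (c),
$$L_u(Z)=\int_0^b\big(y_u(\ell)-1+Z\big)\,d\ell .$$
Subtracting the second relation from the first proves the lemma. ∎

**Lemma 8 (Positive part of Theorem 1).** *Weighted Water-Filling is $\Gamma$-competitive.*

*Proof.* We verify the two conditions of Lemma 4.

*Equal update.* Consider the deadline of $u$ and a neighbor $v$. Since $g(Y)=1$, exchanging the order of integration gives
$$\int_0^{z_v}o_v(t)\,dt=\int_0^\infty\big(y_v^{z_v}-y_v\big)\,d\ell-\int_0^\infty\big(G(y_v^{z_v})-G(y_v)\big)\,d\ell .$$
The first integral on the right is the increase in the weight held at $v$. The second is the increase in $\alpha_v$. The weight held at $u$ falls by $L_u(Z)$.

Summing over $v$ shows that the matching gains exactly $\Psi(z)+\sum_v\Delta\alpha_v$. This is the total dual increase, so $\sum_v\alpha_v=\mathrm{ALG}$.

*Approximate dual feasibility.* The water levels of a vertex only rise before its deadline, and $\Psi(z)\ge\Psi(0)=0$. Hence no dual variable ever decreases. It suffices to check each edge $(u,v)$ just after the deadline of $u$.

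By Lemma 7 and (3),
$$\alpha_u\ \ge\ \int_0^b\big(G(y_u(\ell))+1-y_u(\ell)\big)\,d\ell\ \ge\ \kappa b\ \ge\ \kappa\,o_v(z_v).$$
Therefore, by (2),
$$\alpha_u+\alpha_v\ \ge\ \int_0^{w_{uv}}\Big(\kappa\big(1-g(y_v^{z_v}(\ell))\big)+G(y_v^{z_v}(\ell))\Big)\,d\ell\ =\ \Gamma w_{uv}.\qquad∎$$

### 3.2 Hardness Results on the Competitive Ratio

**Parameters.** Fix a rational $\rho\in(0,K)$. For integers $s$ and $N=(1+\rho)s$,
$$\frac1s\sum_{a=s+1}^N\Big(1-\frac sa\Big)\ \longrightarrow\ \int_1^{1+\rho}\Big(1-\frac1t\Big)dt=\rho-\ln(1+\rho)\qquad(s\to\infty).$$
The limit is increasing in $\rho$ and equals $1$ at $\rho=K$, so it is less than $1$. We can thus fix $s$, $N$ and a rational $q>1$ such that
$$q\sum_{a=s+1}^N\Big(1-\frac sa\Big)\le s\qquad\text{and}\qquad 1-\frac sN\le\frac1q. \tag{4}$$

For $s<a\le N$, let $i(a)$ be the largest integer with $q^{-i(a)}\ge1-s/a$. Then $i(a)\ge1$ and $q^{-i(a)}<q(1-s/a)$. By (4),
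$$\sum_{a=s+1}^N q^{-i(a)}\le s. \tag{5}$$
Let $I=\max_a i(a)$.

**Hard Instance.** There are $R$ levels, executed in increasing order. Level $r$ consists of $n_r=Mq^{-r}$ gadgets, where $M$ is chosen so that every $n_r$ is an even integer.

A gadget of level $r$ begins with the arrival of $N$ *alive* vertices. Then, for $a=N,N-1,\dots,s+1$, it performs two operations.

1. A *partner* reaches its deadline. It is joined by edges of weight $q^r$ to the $a$ alive vertices of the gadget.
2. One alive vertex, chosen uniformly at random, is *retired* and departs.

The $s$ vertices that remain alive are the gadget's *survivors*, and they stay available.

The partner in step $a$ is a previously unused survivor of level $r-i(a)$. If $r-i(a)\le0$, it is a new *auxiliary* vertex instead. Unused survivors depart at the end.

Half of the gadgets in each level place their $N$ vertices on the left, and half place them on the right. Partners always come from the opposite side, so the graph is bipartite.

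There are enough survivors. By (5), the number requested from each side of level $r$ is at most
$$\sum_{a=s+1}^N\frac{Mq^{-r-i(a)}}2\ \le\ \frac{n_r}2\,s,$$
which is the number that side produces.

**Lemma 9 (Hardness part of Theorem 1).** *No inter-available-independent algorithm has a competitive ratio larger than $\Gamma$.*

*Proof.* Match every partner to the vertex retired in its step. Partners are never retired and are used only once, so this is a matching. Each level contributes $n_rq^r(N-s)=M(N-s)$, and hence
$$\mathrm{OPT}\ge RM(N-s).$$

An inter-available-independent algorithm sees an edge only at the partner's deadline. Its decisions therefore do not depend on future retirements, and Lemma 5 applies. Assign prices as follows:

- a retired vertex has price $0$;
- a survivor of level $r$ has price $q^r$;
- an auxiliary partner in step $a$ of level $r$ has price $q^{r-i(a)}$.

Consider an edge $(u,v)$ in step $a$ of a level-$r$ gadget. Given the past, $v$ is a survivor with probability $s/a$. Hence
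$$\mathbb E\big[(q^r-b_v)^+\mid\mathcal F_u\big]=q^r\Big(1-\frac sa\Big)\le q^{r-i(a)}=b_u,$$
which is (1).

The survivors have total price $RMs$. Auxiliary vertices occur only in the first $I$ levels, and their total price is at most $IM(N-s)$. The competitive ratio is therefore at most
$$\frac{RMs+IM(N-s)}{RM(N-s)}=\frac1\rho+\frac IR .$$
Let $R\to\infty$ and then $\rho\to K$. ∎

Lemmas 8 and 9 together prove Theorem 1.

## 4 Integral Algorithms

Theorem 2 follows from the next three lemmas.

**Lemma 10.** *There is a deterministic integral $1/4$-competitive algorithm.*

*Proof.* Let $W_v$ be the weight of the in-edge currently held by $v$, or $0$ if there is none. At the deadline of $u$, choose an available neighbor $v$ that maximizes $b=w_{uv}-2W_v$. If $b>2W_u$, discard the edges held by $u$ and $v$, and match $(u,v)$. Otherwise, or if $u$ has no available neighbor, do nothing.

Maintain $\beta_v=2W_v$ while $v$ waits. If $u$ is matched at its deadline, raise $\beta_u$ to $b$. These values never decrease.

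Just after the deadline of $u$, every out-edge $(u,v')$ satisfies $\beta_u+\beta_{v'}\ge w_{uv'}$. This holds because $\beta_u\ge b$ in both cases.

Now consider a match of weight $w$, with $W_u$ and $W_v$ taken just before it. It increases $\mathrm{ALG}$ by $w-W_u-W_v$. It increases the sum of the $\beta$ values by
$$2(w-W_v)+(w-2W_v-2W_u)=4(w-W_u-W_v)-(w-2W_u).$$
Since $w>2W_u$, this is at most four times the increase in $\mathrm{ALG}$. Apply Lemma 4 with $\alpha=\beta/4$. ∎

**Lemma 11.** *No deterministic integral algorithm has a ratio larger than $1/4$.*

*Proof.* Fix $\lambda\in(1,4)$. Define $w_1=1$, $S_n=w_1+\dots+w_n$ and $w_{n+1}=\lambda w_n-S_n$. Then $w_{n+1}=\lambda(w_n-w_{n-1})$ for $n\ge2$.

This sequence cannot increase forever. If it did, the ratios $t_n=w_{n+1}/w_n>1$ would satisfy
$$t_n=\lambda\Big(1-\frac1{t_{n-1}}\Big)\le\frac\lambda4\,t_{n-1},$$
and would tend to zero. Let $m$ be the first index with $w_{m+1}\le w_m$.

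Start with a single *current* vertex. In round $n\le m$, two new vertices arrive, each joined to the current vertex with weight $w_n$, and the current vertex departs. If the algorithm takes neither edge, the instance ends. Otherwise the chosen new vertex becomes current. A final round $m+1$ uses weight $w_m$.

The algorithm holds at most one edge at any time. The optimum can take, in every round, an edge that the algorithm did not choose. There are three cases.

- If the instance ends in round $1$, then $\mathrm{ALG}=0$.
- If it ends in round $n+1\le m$, then $\mathrm{ALG}\le w_n$ and $\mathrm{OPT}\ge S_{n+1}=\lambda w_n$.
- If it reaches round $m+1$, then $\mathrm{ALG}\le w_m$ and $\mathrm{OPT}\ge S_m+w_m\ge\lambda w_m$.

Let $\lambda\to4$. ∎

**Lemma 12.** *A $\rho$-competitive one-sided algorithm with free disposal yields a $(\rho/2)$-competitive fully online algorithm, given an upper bound on the number of vertices.*

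*Proof.* Simulate a one-sided instance. Each vertex receives an offline copy when it arrives, taken from a pool created in advance. At the deadline of $u$, an online copy of $u$ arrives. It is adjacent, with the original weights, to the offline copies of the available neighbors of $u$.

Every matching of $G$ gives a matching of the same weight in the simulated instance. The simulated algorithm therefore retains edges of expected weight at least $\rho\cdot\mathrm{OPT}$.

When the simulation retains a new edge $(u,v)$, give it a color in $\{0,1\}$. The color is opposite to that of the edge retained at the offline copy of $u$, or $0$ if there is no such edge. That offline copy receives no further edges, so the two colors stay different. Hence each color class of retained edges is always a matching of $G$.

Choose one color uniformly at random at the start, and hold exactly the retained edges of that color. Each edge is added at its earlier deadline and is never restored after being discarded, so this is a valid algorithm. It obtains half of the simulated weight in expectation. ∎

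## 5 Hardness for Unrestricted Algorithms

We now prove Theorem 3. The instance of Section 3.2 is not hard for an unrestricted algorithm, because its edges would reveal the order of retirements in advance. We repair this by joining old vertices to *all* vertices of a new gadget. Only newly arrived vertices receive nested neighborhoods.

**Hard Instance.** Fix positive integers $m$ and $R$. Level $r\in\{1,\dots,R\}$ has weight $w_r=(13/9)^r$ and consists of $n_r=M/w_r$ gadgets, where $M$ makes every $n_r$ an integer. Levels are executed in increasing order, and all edges of a level-$r$ gadget have weight $w_r$. A gadget has two stages.

1. **Complete stage.** A group of $117m$ alive vertices arrives. Each is adjacent to the same $52m$ unused survivors of level $r-1$; for $r=1$, these are $52m$ new auxiliary vertices. All $52m$ of them then depart. After that, a uniformly random set of $52m$ alive vertices is retired and departs.
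2. **Triangular stage.** For $a=65m,65m-1,\dots,36m+1$, a new vertex arrives adjacent to the $a$ alive vertices and departs at once. Then a uniformly random alive vertex is retired and departs.

The remaining $36m$ vertices are the gadget's survivors. Since $52\,n_{r+1}=36\,n_r$, each level supplies exactly the survivors that the next level needs. The survivors of level $R$ depart at the end.

The graph is bipartite. Place the groups of consecutive levels on opposite sides, and place every other vertex opposite its neighbors.

*Proof of Theorem 3.* In each gadget, match the $52m$ departing vertices of the complete stage to the $52m$ vertices retired in that stage. Match each of the $29m$ new vertices of the triangular stage to the vertex retired in its step. This gives
$$\mathrm{OPT}\ge 81mRM .$$

No revealed edge depends on a future retirement, so Lemma 5 applies to every algorithm. Assign prices as follows:

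- a retired vertex has price $0$;
- a survivor of level $r$ has price $w_r$;
- an auxiliary vertex has price $1$;
- the new vertex in triangular step $a$ of level $r$ has price $w_r(1-36m/a)$.

In the complete stage, each alive vertex survives with conditional probability $36/117=4/13$. The left side of (1) is therefore $\tfrac9{13}w_r$, which is exactly the price of the departing endpoint.

In triangular step $a$, each alive vertex survives with conditional probability $36m/a$. So (1) again holds with equality.

Lemma 5 now gives
$$\mathbb E[\mathrm{ALG}]\le RM\Big(36m+\sum_{a=36m+1}^{65m}\Big(1-\frac{36m}{a}\Big)\Big)+36mM,$$
where the last term is the total price of the auxiliary vertices. Divide by $81mRM$ and let $R,m\to\infty$. The competitive ratio is at most
$$\frac{65-36\ln(65/36)}{81}=0.53986\ldots<0.54.\qquad∎$$

## Appendix A: Connection between the Upper and Lower Bounds

This appendix explains why the two halves of Theorem 1 meet. No proof depends on it.

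In the limit, the survival probability $\pi=s/a$ in the hard instance runs from $1/(K+1)$ to $1$. This is exactly the range of the price function $g$. A partner facing survival probability $\pi$ in a gadget of weight $w$ has price $w(1-\pi)$. This equals the offer that the algorithm computes at the water level $y$ with $g(y)=\pi$.

For the instance to sustain itself, the price that a gadget consumes through its partners must equal the price that it creates through its survivors. Per unit of surviving price, the consumption is
$$\int_{1/(K+1)}^{1}\frac{1-\pi}{\pi^2}\,d\pi=K-\ln(1+K).$$
Setting this equal to $1$ gives the equation defining $K$. The same equation makes (3) tight at $y=Y$, where the reserved capacity exactly pays for a full vertex's own deadline.
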